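\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\TV{{\rm TV}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{The Eyring--Kramers law and the parallel replica dynamics\\ in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Motivation and context}

The goal of this article is to justify harmonic transition state theory~\cite{kramers,vineyard,langer} and the \emph{parallel replica dynamics} of Voter~\cite{voter} in the situation where materials science uses them: a localized defect jumps between a few configurations, inside a crystal with a very large number of atoms. The thermal energy of such a crystal is much larger than the barriers, so that low temperature asymptotics in fixed dimension do not apply. Its long elastic waves relax arbitrarily slowly, so that the analysis of Le~Bris, Leli\`evre, Luskin and Perez~\cite{llp}, which rests on a spectral gap above the quasi-stationary distribution, does not apply either.

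We prove that the state-to-state dynamics is nevertheless close to a jump process with the Eyring--Kramers rates, and that the algorithm reproduces it. Neither the temperature nor the decorrelation time needed for a given accuracy depends on the number of atoms.

\subsection{Description of the model and of the algorithm}

Fix $d\ge3$ and a finite set $\mathcal R\subset\Z^d$ containing the unit coordinate vectors. Let $\Lambda_L=(\Z/L\Z)^d$, and let $|\ell|$ be the distance from a site $\ell$ to the origin. A configuration is a displacement $q:\Lambda_L\to\R^d$, up to an additive constant. Its strain is $Dq(\ell)=(q(\ell+j)-q(\ell))_{j\in\mathcal R}$, and its energy is
\begin{equation}\label{eq:V}
V(q)=U(q)+\Phi(\xi(q)),\qquad U(q)=\sum_\ell\phi(Dq(\ell)),\qquad \xi(q)=(Dq(\ell))_{|\ell|\le r_0}.
\end{equation}
Here $U$ describes the perfect crystal, which need not be harmonic, and $\Phi$ the defect. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $\ell^2$, without normalization. Our first assumption is:
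\begin{itemize}
\item[{[H1]}] The function $\phi$ is smooth, $\phi(0)=0$, $\nabla\phi(0)=0$, and its derivatives of orders $2$ to $4$ are bounded. For some $c>0$, $\langle\nabla^2U(q)y,y\rangle\ge c\|Dy\|^2$ for all $L,q,y$. The function $\Phi$ is smooth, and its derivatives of orders $0$ to $3$ are bounded.
\end{itemize}
We consider both the overdamped Langevin dynamics
\begin{equation}\label{eq:od}
dq_t=-\nabla V(q_t)\,dt+\sqrt{2\beta^{-1}}\,dB_t
\end{equation}
and, for any fixed friction $\gamma>0$, the Langevin dynamics
\begin{equation}\label{eq:lang}
dq_t=p_t\,dt,\qquad dp_t=-\nabla V(q_t)\,dt-\gamma p_t\,dt+\sqrt{2\gamma\beta^{-1}}\,dB_t .
\end{equation}
For~\eqref{eq:od} we set $X=q$, $DX=Dq$ and $H=V$. For~\eqref{eq:lang} we set $X=(q,p)$, $DX=(Dq,p)$ and $H=V+\frac12\|p\|^2$, and we identify a critical point $w$ of $V$ with $(w,0)$. In both cases $b$ is the drift, $P_t$ the semigroup, $\mu\propto e^{-\beta H}$ the Gibbs measure, and $H_0$ the energy $H$ with $\Phi=0$. We call $\|DX\|$ the energy norm.

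The other assumptions only concern the infinite lattice at zero temperature. Formula~\eqref{eq:V} defines $V$ on the energy space of displacements $q:\Z^d\to\R^d$ with $\|Dq\|<\infty$, modulo constants.
\begin{itemize}
\item[{[H2]}] On the energy space, the Hessian of $V$ is invertible at every critical point, and $V$ has at least two local minima.
\end{itemize}
Since $V$ is uniformly convex on the fibres of $\xi$, this means that the function of finitely many variables $F(y)=\min\{V(q):\xi(q)=y\}$ is a Morse function with at least two local minima. Its critical points, finite in number, correspond to those of $V$, with the same indices.

For a local minimum $a$, let $E_a$ be the largest level such that the component of $\{F<E_a\}$ containing $\xi(a)$ contains no other local minimum. Let $A_0$ be the closure of this component, and $A_1$ the closure of $\{F\le E_a\}\setminus A_0$. By the Morse lemma, $A_0\cap A_1$ is a nonempty set of saddle points of index one. Near each of them, $A_0$ and $A_1$ are the two halves of a double cone. We call the corresponding critical points $z$ of $V$ the \emph{gates} of $a$. Two orbits of $\dot X=b(X)$, the \emph{branches}, leave a gate along its unstable direction. Each of them converges to a critical point of lower energy (Lemma~\ref{lem:branch}). We exclude connections between saddle points:
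\begin{itemize}
\item[{[H3]}] Both branches of every gate converge to local minima.
\end{itemize}
One limit is then $a_z^-=a$, and we denote the other by $a_z^+\ne a$.

To define the states, fix a small $\delta>0$ and set, for each critical point $w$,
$$C_w=\{X:\ |DX(\ell)-Dw(\ell)|\le\delta\ \text{ for all }|\ell|\le1/\delta\}.$$
For a local minimum $a$, we call $C_a$ its \emph{core} and $\mu_a=\mu(\cdot\,|\,C_a)$ its \emph{local equilibrium}. The state $S_t$ is the minimum whose core was visited last. Thus the state $a$ is left at the exit time $T$ from the complement $W_a$ of the other cores.

For $L$ large, each critical point $w$ has a counterpart $w_L$ on $\Lambda_L$ (Lemma~\ref{lem:crit}). For a gate $z$ of $a$, let $-\omega_L^2$ be the negative eigenvalue of $\nabla^2V(z_L)$. The Eyring--Kramers rate is
\begin{equation}\label{eq:EK}
k_{a,z}=\frac{\kappa_L}{2\pi}\sqrt{\frac{\det\nabla^2V(a_L)}{|\det\nabla^2V(z_L)|}}\;e^{-\beta(V(z_L)-V(a_L))},\qquad k_a=\sum_zk_{a,z},
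\end{equation}
where $\kappa_L=\omega_L^2$ for~\eqref{eq:od}, and $\kappa_L>0$ solves $\kappa_L^2+\gamma\kappa_L=\omega_L^2$ for~\eqref{eq:lang}. The determinants are taken on displacements with zero mean. The \emph{kinetic Monte Carlo process} jumps from $a$ to $a_z^+$ at rate $k_{a,z}$, for each gate $z$ of $a$.

The parallel replica dynamics uses $N$ replicas and a time $\tau$, which plays the role of both $\tau_{corr}$ and $\tau_{dephase}$ in~\cite{llp}. Given a reference walker in the state $a$, it repeats three steps.
\begin{enumerate}
\item {\em Dephasing step}: Make $N$ copies of the walker and run them independently for a time $\tau$, restarting any copy that leaves $W_a$. The simulation clock is stopped.
\item {\em Parallel step}: Keep running the copies until one of them leaves $W_a$. Add $N$ times the duration of this step to the time spent in $a$.
\item {\em Decorrelation step}: That copy becomes the reference walker. Divide its time into blocks of length $\tau$, counted from its creation. Run it, recording its true state and time, until it completes a whole block without change of state.
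\end{enumerate}

All limits below are taken as $\min(\beta,L)\to\infty$, \emph{with no relation between $\beta$ and $L$}. The time $\tau$ is arbitrary subject to
\begin{equation}\label{eq:tau}
\tau/\beta\to\infty,\qquad\tau\le\beta^2 .
\end{equation}
Under [H1]--[H3], for every small enough $\delta$, and starting from a local equilibrium, our results are as follows.
\begin{itemize}
\item The Eyring--Kramers law holds, with its prefactor, for both dynamics. The exit time and the next state are close in total variation to the first jump of the kinetic Monte Carlo process (Theorem~\ref{th:exit}).
\item After a transition, the whole crystal reaches its new local equilibrium, in total variation, within a time $2\tau$. Any fixed number of successive transitions is therefore described by the kinetic Monte Carlo process (Theorem~\ref{th:main}).
\item The output of the algorithm has the same limit, with a speed-up $N(1+o(1))$, whenever $Nk_a\tau\to0$ for all $a$ (Theorem~\ref{th:main}). This allows exponentially many replicas.
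\item None of this is due to a spectral gap: the gap used in~\cite{llp} tends to zero as $L\to\infty$ (Proposition~\ref{prop:gap}).
\end{itemize}

\subsection{A first discussion and an outline of the article}

In~\cite{llp}, the error is controlled by $e^{-(\lambda_2-\lambda_1)\tau}$, where $\lambda_1<\lambda_2$ are the first Dirichlet eigenvalues of the state. This leads to the rule $(\lambda_2-\lambda_1)^{-1}\le\tau\le\E(T)$, and the authors ask how to make it explicit. The analysis was extended to the dephasing step in~\cite{sl}, and the quasi-stationary distribution of~\eqref{eq:lang} was constructed in~\cite{lrr}. The ratio $(\lambda_2-\lambda_1)/\lambda_1$ is used in~\cite{bls} to design states. For a large crystal, we find that the rule cannot be met, and that~\eqref{eq:tau} can replace it.

In fixed dimension, the Eyring--Kramers law is known for~\eqref{eq:od}, see~\cite{begk,dlln,lln}, and for~\eqref{eq:lang}, see~\cite{hhs,lrs}. Estimates uniform in the dimension exist for stochastic partial differential equations on bounded domains and their discretizations~\cite{bbm,bg,bdw}. There the Hessians at the minima are uniformly positive, which fails in a crystal. For crystal defects, the closest result is due to Braun, Duong and Ortner~\cite{bdo}. Working in the framework of~\cite{eos}, they proved that the harmonic rate formula has a limit as $L\to\infty$. To our knowledge, it was not known that this formula describes the dynamics when $L$ is large compared with $\beta$.

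Our proof uses the classical ansatz of Kramers and Langer~\cite{kramers,langer} as an approximate quasi-stationary distribution, in the spirit of the reactive flux method~\cite{chandler} and of the test functions of~\cite{lms}. We measure its error in $L^1$, where the killed semigroup is a contraction and no gap is needed. Two estimates uniform in $L$ are then required.

The first is a Laplace method. We expand around the \emph{anharmonic} perfect crystal, so that the extensive part of the free energy cancels exactly. The slowly decaying elastic field of the defect is handled by the cancellation used in~\cite{bdo} for determinants. The second is a relaxation estimate. Two equilibria of the defect differ by a square summable displacement when $d\ge3$, and such a displacement can be removed in time $\tau$ at an entropy cost of order $\beta/\tau$. This step uses coupling by change of measure~\cite{atw,gw}.

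Section~\ref{sec:landscape} studies the landscape and Section~\ref{sec:laplace} the local equilibria. The decorrelation step is analyzed in Section~\ref{sec:decor} and the exit event in Section~\ref{sec:exit}. Section~\ref{sec:par} treats the other two steps and contains the main result.

\subsection{Remarks on the assumptions}

Uniform convexity of the host crystal is the usual assumption for gradient models~\cite{fs}. Any smooth site potential whose harmonic part is stable satisfies [H1] once its anharmonic part is cut off outside a small range of strains. Its linear part sums to zero on $\Lambda_L$. Near the defect, $\Phi$ can restore the true interactions on any bounded range of strains. The assumption thus prevents other defects from being created far away.

A bistable bond is the simplest example. Let $\Phi$ depend on one component $y$ of the strain, and choose it so that the minimum of $V$ at fixed $y$ is a non-degenerate double well. Then [H2] holds, and [H3] follows from Lemma~\ref{lem:branch}, for every $\phi$ satisfying [H1] and every friction.

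We only treat the lowest saddle points of each well, and we obtain no rate of convergence. We also make no claim on the asymptotics of $\E(T)$ or $\lambda_1$, which involve the far tail of the exit time.

\section{The energy landscape}\label{sec:landscape}

Below, $C$ and $c$ are positive constants independent of $\beta$ and $L$. We identify $\Lambda_L$ with a cube centered at the origin, and extend by zero the fields and strains defined on it. Finitely supported fields are dense in the energy space. If $\|Dy_L\|\le1$, then a subsequence of $Dy_L$ converges weakly to $Dy$, for some $y$ in the energy space.

\subsection{Critical points}

A \emph{convergent functional} is a map $X\mapsto\langle\sigma_L,DX\rangle$, where $\sigma_L$ converges in $\ell^2$. An \emph{admissible energy} is $\widetilde H=H_0+\Psi$, where $\Psi$ is either $\Phi\circ\xi$ or $0$, plus a polynomial of degree at most two, with convergent coefficients, in finitely many convergent functionals.

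\begin{lemma}\label{lem:crit}
Let $w$ be a non-degenerate critical point of an admissible energy $\widetilde H$ on $\Z^d$.
\begin{itemize}
\item[(i)] For $L$ large, $\widetilde H$ has a critical point $w_L$ on $\Lambda_L$ such that $Dw_L\to Dw$ in $\ell^2$.
\item[(ii)] If $w$ is a local minimum, $\delta$ is small and $L\le\infty$ is large, then $\langle\nabla^2\widetilde H(X)y,y\rangle\ge c\|Dy\|^2$ for all $X\in C_w$ and all $y$.
\item[(iii)] If $\widetilde H=H$, the zero mean representative of $w_L$ converges in $\ell^2$ to a representative of $w$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We argue as in~\cite{eos,bdo}. Take $g_L$ supported in $|\ell|\le L/4$ with $Dg_L\to Dw$. Testing against weakly convergent sequences shows that $\nabla\widetilde H(g_L)\to0$ in the dual energy norm. Suppose that $\|Dy_L\|=1$ and $\nabla^2\widetilde H(g_L)y_L\to0$ in that norm. Any weak limit of $y_L$ lies in the kernel of $\nabla^2\widetilde H(w)$, and so vanishes. Then $\langle\nabla^2\Psi(g_L)y_L,y_L\rangle\to0$, which contradicts [H1]. The Hessians are thus uniformly invertible. They are also uniformly Lipschitz, and the inverse function theorem applies.

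(ii) Otherwise there are $X_n$ with $DX_n\to Dw$ pointwise, and $y_n$ with $\|Dy_n\|=1$ converging weakly to some $y$, such that $\limsup\langle\nabla^2\widetilde H(X_n)y_n,y_n\rangle\le0$. Write $y_n=g_n+y_n'$, with $g_n\to y$ in energy norm. By dominated convergence the cross term tends to zero, and
$$\langle\nabla^2\widetilde H(X_n)y_n,y_n\rangle=\langle\nabla^2\widetilde H(w)y,y\rangle+\langle\nabla^2H_0(X_n)y_n',y_n'\rangle+o(1).$$
This is at least $c(\|Dy\|^2+\|Dy_n'\|^2)+o(1)=c+o(1)$, a contradiction.

(iii) The equilibrium equation reads $\nabla^2U(0)w_L=D^*\sigma_L$, with $|\sigma_L(\ell)|\le C|Dw_L(\ell)|^2+C1_{|\ell|\le r_0}$. Hence $\sigma_L$ is bounded in $\ell^1$, and $|\widehat w_L(\mathbf k)|\le C/|\mathbf k|$ by [H1]. The frequencies $|\mathbf k|\le\epsilon$ contribute at most
$$CL^{-d}\sum_{0<|\mathbf k|\le\epsilon}|\mathbf k|^{-2}\le C\epsilon^{d-2}$$
to $\|w_L\|^2$. In particular $w_L$ is bounded in $\ell^2$, and $w$ has a representative in $\ell^2$. Choose $g$ finitely supported with $\|w-g\|\le\epsilon^2$. The frequencies above $\epsilon$ contribute at most $C\epsilon^{-1}\|D(w_L-g)\|\le C\epsilon+o(1)$ to $\|w_L-g\|$. The upper limit of the contribution of the others tends to zero with $\epsilon$.
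\end{proof}

From now on we use the representatives given by (iii).

\subsection{The gates and their branches}

Let $z$ be a gate of $a$. As an operator on $\ell^2$, $\nabla^2V(z)$ has a single negative eigenvalue $-\omega^2$, with unit eigenvector $v$. Truncating $v$ shows that $\nabla^2V(z_L)$ has an eigenvalue $-\omega_L^2\to-\omega^2$, with unit eigenvector $v_L$. The finite range matrix $\nabla^2U(z_L)+\omega_L^2$ has its spectrum in $[c,C]$ and maps $v_L$ to a field supported near the origin. A Neumann series gives $|v_L(\ell)|\le Ce^{-c|\ell|}$. Consequently $v_L\to v$ in $\ell^2$, for a suitable choice of signs.

Set $e_L=v_L/\omega_L$ for~\eqref{eq:od}, $e_L=(\gamma\kappa_L)^{-1/2}(v_L,\kappa_Lv_L)$ for~\eqref{eq:lang}, and
$$\alpha(X)=-\langle\nabla^2H(z_L)e_L,X-z_L\rangle,\qquad s=\sqrt\beta\,\alpha .$$
We denote by $e$ and $\kappa$ the limits of $e_L$ and $\kappa_L$. Then $\nabla b(z_L)e_L=\kappa_Le_L$ and $\langle\nabla^2H(z_L)e_L,e_L\rangle=-1$.

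Let $\dagger$ denote the reversal of momenta, which is the identity for~\eqref{eq:od}. The adjoint in $L^2(\mu)$ of the generator $\mathcal L$ is $\mathcal L^*f=(\mathcal Lf^\dagger)^\dagger$. In both cases a direct computation gives, for smooth $\chi$,
\begin{equation}\label{eq:ansatz}
\mathcal L^*\chi(s)=\kappa_L\big(\chi''(s)+s\chi'(s)\big)+O\Big(\sqrt\beta\,|\chi'(s)|\sum_\ell e^{-c|\ell|}|D(X-z_L)(\ell)|^2\Big).
\end{equation}

Since $z$ has index one, $\nabla^2H(z)$ is coercive on the hyperplane orthogonal to $e$ for this quadratic form, which is the direction of $\{\alpha=0\}$. Adding $\alpha^2$ to $H$ only changes the value of the form at $e$, from $-1$ to $1$. Hence $z$ is a non-degenerate local minimum of the admissible energy $H+\alpha^2$, and
$$\det\nabla^2(H+\alpha^2)(z_L)=|\det\nabla^2V(z_L)|.$$
By Lemma~\ref{lem:crit}(ii), $-\omega_L^2$ is indeed the only negative eigenvalue.

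On the infinite lattice, let $\mathcal A_i=\{X:H(X)\le E_a,\ \xi\in A_i\}$ for $i=0,1$. These sets are weakly compact and meet only at the gates. If $X\in\mathcal A_0\cup\mathcal A_1$ and $\xi$ is close to $\xi(z)$, then $X$ is close to $z$ in energy norm, by uniform convexity on the fibres. Thus $\alpha(X)\neq0$ unless $X=z$. The fibres of $\mathcal A_i$ being convex, $\alpha$ has a constant sign above each half cone, and both signs occur at $z\pm te$. We orient $v$ so that, for $\xi$ close to $\xi(z)$,
\begin{equation}\label{eq:sign}
\alpha<0\text{ on }\mathcal A_0\setminus\{z\},\qquad\alpha>0\text{ on }\mathcal A_1\setminus\{z\}.
\end{equation}

We next need a stability estimate. Given a bounded operator $M\ge0$, set $\mathcal N(y)=\|y\|^2$ for~\eqref{eq:od}, and
$$\mathcal N(y)=\tfrac12\|y^p\|^2+\tfrac12\|y^p+\gamma y^q\|^2+\langle My^q,y^q\rangle,\qquad y=(y^q,y^p),$$
for~\eqref{eq:lang}. This is equivalent to $\|y\|^2$. If $y_t$ solves the linearized dynamics with a Hessian $M_t$, then $\frac d{dt}\mathcal N(y_t)$ equals, in the two respective cases,
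\begin{equation}\label{eq:lyap}
-2\langle M_ty,y\rangle\qquad\text{and}\qquad-\gamma\|y^p\|^2-\gamma\langle M_ty^q,y^q\rangle-2\langle(M_t-M)y^q,y^p\rangle .
\end{equation}
Applying this on the orthogonal complement of $v_L$, we get $\|e^{t\nabla b(z_L)}\|\le Ce^{\kappa_Lt}$ for $t\ge0$. Since $\nabla b$ is Lipschitz on $\ell^2$, the equation
$$u(t)=\pm e^{\kappa_Lt}e_L+\int_{-\infty}^te^{(t-r)\nabla b(z_L)}\big[b(z_L+u(r))-\nabla b(z_L)u(r)\big]dr$$
is solved by contraction for $t\le-C$. Continuing the solutions forward defines the branches $z_L+u_L^\pm$, with
\begin{equation}\label{eq:branch}
u_L^\pm(t)=\pm e^{\kappa_Lt}e_L+O(e^{2\kappa_Lt})\qquad\text{as }t\to-\infty,
\end{equation}
uniformly in $L\le\infty$. The contraction is uniform and its iterates converge as $L\to\infty$. Therefore $u_L^\pm\to u_\infty^\pm$ in $\ell^2$, uniformly on every half line $(-\infty,t]$.

\begin{lemma}\label{lem:branch}
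On the infinite lattice, each branch converges weakly, as $t\to\infty$, to a critical point of energy less than $V(z)$. If this point is a local minimum, the convergence holds in $\ell^2$.
\end{lemma}
\begin{proof}
The energy decreases and $\int_0^\infty\|\dot q\|^2dt<\infty$. The first three time derivatives of $q$ are bounded in $\ell^2$, so $\dot q$, $\ddot q$ and $\nabla V(q)$ tend to zero in $\ell^2$. The set of weak limit points is connected and consists of critical points, so it is a single point. Its energy is less than $V(z)$ by lower semicontinuity.

Suppose that it is a local minimum $a'$. For large $t$, $\langle\nabla V(q),q-a'\rangle\ge c\|D(q-a')\|^2$ by Lemma~\ref{lem:crit}(ii). Differentiating $\|q-a'\|^2$, or $\frac\gamma2\|q-a'\|^2+\langle q-a',p\rangle$, shows that $y=X-a'$ satisfies $\int_0^\infty\|Dy\|^2dt<\infty$. Moreover $\dot y=\nabla b(a')y+O(\|Dy\|^2)$ in $\ell^2$. The semigroup $e^{t\nabla b(a')}$ is bounded by~\eqref{eq:lyap}. It tends strongly to zero by the spectral theorem, since $\nabla^2V(a')$ has no kernel. Duhamel's formula gives $\|y\|\to0$.
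\end{proof}

We take $\delta$ so small that the sets $C_w$ are disjoint, and that the closure of a branch meets no core but that of its limit. Finitely many other smallness conditions on $\delta$ will appear.

\section{The local equilibria}\label{sec:laplace}

We use the following classical facts~\cite{bl,bgl}. Let $m\propto e^{-\mathcal U}$ be a probability measure on a convex subset of a Euclidean space, with $\nabla^2\mathcal U\ge c$. Then $1$-Lipschitz functions have Gaussian tails around their mean, with constants depending only on $c$, and
\begin{equation}\label{eq:BE}
{\rm Var}_m(f)\le c^{-1}m(|\nabla f|^2),\qquad W_2(m',m)^2\le c^{-2}\,m'\Big(\Big|\nabla\log\frac{dm'}{dm}\Big|^2\Big),
\end{equation}
where $W_2$ is the Wasserstein distance. We always apply them with the energy norm.

\subsection{Fluctuations of the perfect crystal}

Let $m\propto\exp(-\beta H_0(\zeta/\sqrt\beta))\,d\zeta$ be the law of the rescaled fluctuations of the perfect crystal. By translation invariance, $D\zeta(\ell)$ is centered. By [H1], it has Gaussian tails, uniformly in $\beta$ and $L$.

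Let $m^h$ be the Gaussian measure obtained by replacing $\phi$ with its quadratic part. By~\eqref{eq:BE}, $W_2(m^h,m)^2\le CL^d/\beta$. Averaging an optimal coupling over translations gives a mean square error $C/\beta$ at each site. The covariances of $m^h$ converge as $L\to\infty$, by Lemma~\ref{lem:crit}(i) applied to linear perturbations of the harmonic crystal. Hence $D\zeta$ converges in law under $m$, for the product topology, to a Gaussian field. We denote its law by $\bar m$. Its Cameron--Martin space is the energy space.

We say that functions $G$, depending on $\beta$ and $L$, \emph{converge locally} to a function $\bar G$ if $(D\zeta,G)$ under $m$ converges in law to $(D\zeta,\bar G(\zeta))$ under $\bar m$. As the limits are functions of $\zeta$, several locally convergent sequences converge jointly. Convergent functionals converge locally, by~\eqref{eq:BE}.

Uniformly bounded functions $f$ \emph{converge weakly} to $\bar f$ if $m(fG)\to\bar m(\bar fG)$ for every bounded continuous function $G$ of finitely many $D\zeta(\ell)$. Such a limit exists along a subsequence: take a limit in law of $(D\zeta,f)$ and condition on $\zeta$. The same argument shows that
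\begin{equation}\label{eq:pair}
m(fG)\to\bar m(\bar f\bar G)\quad\text{if $G$ converges locally to $\bar G$ and is uniformly integrable.}
\end{equation}

\begin{lemma}\label{lem:shift}
If $f$ converges weakly to $\bar f$ and $g$ tends to $\bar g$ in energy norm, then $f(\cdot+g)$ converges weakly to $\bar f(\cdot+\bar g)$. If $\bar f$ is invariant under each finitely supported translation, it is constant.
\end{lemma}
\begin{proof}
For a fixed finitely supported $g$, the density of the translate of $m$ converges locally to the Cameron--Martin density. It is uniformly integrable, since both have mean one, and~\eqref{eq:pair} gives the first claim. In general, a translation by $g$ has relative entropy at most $C\|Dg\|^2$, both for $m$ and $\bar m$, by Taylor's formula and an integration by parts. Pinsker's inequality and density then conclude. For the second claim, $\bar f-\bar m(\bar f)$ is orthogonal to all Cameron--Martin densities, and these span a dense subspace of $L^2(\bar m)$.
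\end{proof}

\subsection{A Laplace method uniform in the size}

\begin{proposition}\label{prop:laplace}
Let $w$ be a non-degenerate local minimum of an admissible energy $\widetilde H=H_0+\Psi$, and $w_L$ be as in Lemma~\ref{lem:crit}. Let $\mathcal C=C_w$ with $\delta$ small, or let $\mathcal C$ be the whole space if $\Psi$ is affine. Set
$$R(\zeta)=\beta\big[\widetilde H(w_L+\zeta/\sqrt\beta)-\widetilde H(w_L)-H_0(\zeta/\sqrt\beta)\big],\qquad\rho(\zeta)=1_{\mathcal C}(w_L+\zeta/\sqrt\beta)\,e^{-R(\zeta)}.$$
Then $\rho$ is bounded in $L^r(m)$ for some $r>1$, and converges locally to a positive function $\bar\rho$. Moreover,
\begin{equation}\label{eq:laplace}
\frac{\int_{\mathcal C}e^{-\beta\widetilde H}}{\int e^{-\beta H_0}}=(1+o(1))\sqrt{\frac{\det\nabla^2H_0(0)}{\det\nabla^2\widetilde H(w_L)}}\;e^{-\beta\widetilde H(w_L)},
\end{equation}
and the square root has a positive finite limit. The probability measure $\bar m_w\propto\bar\rho\,\bar m$ is the limit of the centered Gaussian measures with covariance $\nabla^2\widetilde H(w_L)^{-1}$.
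\end{proposition}
\begin{proof}
\noindent{\em Step 1: Local convergence.} The kinetic energy does not contribute to $R$, so in the sums below $D$ denotes the strain only. Since $w_L$ is critical,
$$R=\sum_\ell r_\beta(D\zeta(\ell),Dw_L(\ell))+R_\Psi,$$
where $R_\Psi$ is $\beta$ times the remainder of the first order Taylor expansion of $\Psi$ at $w_L$, and
$$r_\beta(x,y)=\int_0^1(1-t)\big[\nabla^2\phi(y+tx/\sqrt\beta)-\nabla^2\phi(tx/\sqrt\beta)\big](x,x)\,dt .$$
The term $R_\Psi$ converges locally and is bounded in $L^2(m)$. By [H1],
$$r_\beta(x,0)=0,\qquad|\partial_yr_\beta|+|\partial_y^2r_\beta|\le C|x|^2,\qquad|\partial_xr_\beta|\le C|x||y|.$$
The last bound holds because $\partial_xr_\beta=\sqrt\beta\,[\nabla\phi(y+x/\sqrt\beta)-\nabla\phi(y)-\nabla\phi(x/\sqrt\beta)]$.

Since $\sum_\ell Dw_L(\ell)=0$, we may subtract from $r_\beta(x,y)$ the linear term $m(\partial_yr_\beta(D\zeta(0),0))\cdot y$, whose coefficient converges. The term of index $\ell$ then has mean $O(|Dw_L(\ell)|^2)$. By~\eqref{eq:BE}, the sum over $|\ell|>n$ has variance at most $C\sum_{|\ell|>n}|Dw_L(\ell)|^2$. These tails are thus uniformly small in $L^2(m)$, while each finite sum converges locally. Hence $R$ is bounded in $L^2(m)$ and converges locally. The indicator in $\rho$ tends to one in probability.

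\medskip
\noindent{\em Step 2: Uniform integrability.} Let $m_t\propto1_{\mathcal C}\,e^{-tR}m$. By [H1] and Lemma~\ref{lem:crit}(ii), these measures are uniformly log-concave for $0\le t\le r$, for some $r>1$. By Step~1,
$$|\nabla R|^2\le\Gamma(\zeta)=C\sum_\ell|Dw_L(\ell)|^2|D\zeta(\ell)|^2+C|\eta(\zeta)|^2,$$
where $\eta$ lists the functionals appearing in $\Psi$. The function $\sqrt\Gamma$ is $C$-Lipschitz, and $m_0(\Gamma)\le C$. Hence~\eqref{eq:BE} gives successively $W_2(m_0,m_t)\le C$, $m_t(\Gamma)\le C$ and ${\rm Var}_{m_t}(R)\le C$. This variance is the second derivative of $t\mapsto\log m_0(e^{-tR})$, whose first derivative at $0$ is bounded. Therefore $m(\rho^r)\le C$.

\medskip
\noindent{\em Step 3: Identification of the limit.} The left-hand side of~\eqref{eq:laplace} equals $e^{-\beta\widetilde H(w_L)}m(\rho)$, and $m(\rho)\to\bar m(\bar\rho)$. Steps~1 and~2 also apply with $\beta=\infty$, that is, to $m^h$ and $R=\frac12\langle(\nabla^2\widetilde H(w_L)-\nabla^2H_0(0))\zeta,\zeta\rangle$ on the whole space. They give the same $\bar\rho$. In that case $m^h(\rho)$ is the square root in~\eqref{eq:laplace}, and $\rho\,m^h$ is proportional to the stated Gaussian measure.
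\end{proof}

\begin{lemma}\label{lem:LD}
Let $\eta$ be a finite list of convergent functionals, possibly shifted by convergent constants, which includes $\xi$. For every closed set $\mathcal B$,
$$\limsup\frac1\beta\log\frac{\int_{\{\eta\in\mathcal B\}}e^{-\beta H}}{\int e^{-\beta H_0}}\le-\min\{H(X):\eta(X)\in\mathcal B\},$$
where the minimum is taken on the infinite lattice.
\end{lemma}
\begin{proof}
Apply~\eqref{eq:laplace} to $\Psi=-t\cdot\eta$. Under the Gibbs measure of $H_0$, the quantity $\beta^{-1}\log\E(e^{\beta t\cdot\eta})$ converges, for every $t$, to the Legendre transform of the convex function $I(y)=\min\{H_0(X):\eta(X)=y\}$, and this limit is finite. The G\"artner--Ellis theorem gives the large deviation upper bound with rate $I$. Varadhan's lemma then accounts for the bounded continuous function $\Phi$; see~\cite[Sections 2.3 and 4.3]{dz}. The minima are attained by weak compactness.
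\end{proof}

\section{Analysis of the decorrelation step}\label{sec:decor}

\subsection{Absence of a spectral gap}

The next statement is not used later, but it explains why a new argument is needed. Its proof adapts that of Payne, P\'olya and Weinberger~\cite{ppw}.

\begin{proposition}\label{prop:gap}
For the dynamics~\eqref{eq:od} and any nonempty open set $W$, the first two Dirichlet eigenvalues of $-\mathcal L$ on $W$ satisfy $\lambda_2-\lambda_1\le(4\lambda_1+C)/L$.
\end{proposition}
\begin{proof}
Let $u_1$ be the normalized first eigenfunction, and $f=u_1(d\mu/dq)^{1/2}$. Let $g$ be a unit vector with zero mean. The test function $(\langle g,q\rangle-c_g)u_1$, chosen orthogonal to $u_1$, and Heisenberg's inequality give
$$\beta(\lambda_2-\lambda_1)\le\Big(\int(\langle g,q\rangle-c_g)^2f^2\Big)^{-1}\le4\int|\partial_gf|^2 .$$
An integration by parts yields
$$\int|\partial_gf|^2\le\mu(|\partial_gu_1|^2)+\frac\beta2\int f^2\,\partial_g^2V\le\mu(|\partial_gu_1|^2)+C\beta\|Dg\|^2 .$$
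Average over the first $L$ nonconstant real Fourier modes $g$. They satisfy $\|Dg\|^2\le CL^{2/d-2}\le C/L$, and $\sum_g\mu(|\partial_gu_1|^2)\le\beta\lambda_1$.
\end{proof}

For $W=W_a$, a cutoff function supported in $C_a$ shows that $\lambda_1\le C$. At a fixed temperature, $(\lambda_2-\lambda_1)^{-1}$ thus exceeds $1/k_a$ as soon as $L$ is large.

\subsection{A coupling}

We first check that a local equilibrium survives for a time $\tau$.

\begin{lemma}\label{lem:stay}
Let $X_0\sim\mu_a$. The event
$$\mathcal E=\big\{|D(X_t-a_L)(\ell)|\le\beta^{-1/3}\ \text{ for all }t\le\tau\text{ and }|\ell|\le\beta^3\big\}$$
has probability $1-o(1)$. Moreover, uniformly in $t\le\tau$ and $\ell$,
$$\E\big(|D(X_t-a_L)(\ell)|^2\,1_{\mathcal E}\big)\le C/\beta,\qquad\|\mu_aP_t-\mu_a\|_{\TV}\to0 .$$
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:laplace} and H\"older's inequality, all moments of $\sqrt\beta\,D(X-a_L)(\ell)$ under $\mu_a$ are bounded. By invariance of $\mu$, the restriction of $\mu_aP_t$ to $C_a$ is at most $\mu_a$. The same moment bounds thus hold for $X_t$, up to the exit time $T'$ from $C_a$.

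The drift of $DX_t(\ell)$ is bounded by $C\sum_{|\ell'-\ell|\le C}|D(X_t-a_L)(\ell')|$. The moment bounds therefore extend to the supremum over each interval $[j,j+1]\cap[0,T']$. A union bound over polynomially many $j$ and $\ell$ gives the estimate defining $\mathcal E$ up to time $\tau\wedge T'$, with probability $1-o(1)$. This estimate forces $T'>\tau$. The last two claims follow from the domination by $\mu_a$.
\end{proof}

Let $\mathcal G_a$ be the event that the path lies in $C_a$ during $[\log^2\beta,\tau]$, and meets no other core during $[0,\tau]$. Let $\psi:\Lambda_L\to[0,1]$ be $1/\beta$-Lipschitz, equal to $1$ for $|\ell|\le\beta$ and to $0$ for $|\ell|\ge2\beta$.

\begin{lemma}\label{lem:coupling}
Let $a$ be a local minimum, and consider one of the following displacements:
\begin{itemize}
\item[(i)] $y_0=g/\sqrt\beta$, with $g$ fixed and finitely supported;
\item[(ii)] $y_0=\psi\,(z_L-a_L\pm Ke_L/\sqrt\beta)$, where $K\ge1$ is fixed and $z$ is a gate whose branch of sign $\pm$ converges to $a$.
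\end{itemize}
Then the upper limit of
$$\int\Big(\|P_\tau(x+y_0,\cdot)-P_\tau(x,\cdot)\|_{\TV}+\P_{x+y_0}(\mathcal G_a^c)\Big)\mu_a(dx)$$
is zero in case (i), and at most $C/K$ in case (ii). In case (ii) we also have
\begin{equation}\label{eq:cut}
\big\|D\big((1-\psi)(z_L-a_L)\big)\big\|\le C/\beta .
\end{equation}
\end{lemma}
\begin{proof}
\noindent{\em Step 1: Proof of~\eqref{eq:cut}.} Let $y=z_L-a_L$, and let $M$ be the average of $\nabla^2U$ on the segment $[a_L,z_L]$. Then $My$ is supported near the origin, so that $\langle My,(1-\psi)^2y\rangle=0$. Hence
$$\langle M(1-\psi)y,(1-\psi)y\rangle=-\frac12\sum_{\ell,\ell'}(\psi(\ell)-\psi(\ell'))^2\,y(\ell)\cdot M_{\ell\ell'}y(\ell')\le C\beta^{-2}\|y\|^2 .$$
We conclude by [H1] and Lemma~\ref{lem:crit}(iii).

\medskip
\noindent{\em Step 2: Construction of the coupling.} Let $X$ start from $x\sim\mu_a$. Let $\theta(t)\in[0,1]$ equal $1$ for $t\le\tau/2$ and $0$ near $t=\tau$, with $|\dot\theta|+|\ddot\theta|\le C/\tau$. Starting from $y_0$, solve
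\begin{equation}\label{eq:y}
\dot y_t=\Big(\int_0^1\nabla b\big(X_t+r\theta(t)y_t\big)\,dr\Big)y_t .
\end{equation}
For~\eqref{eq:od}, the process $\widehat X=X+\theta y$ solves the equation with the additional force $\dot\theta y$. For~\eqref{eq:lang}, the process $\widehat X=X+(\theta y^q,\theta y^p+\dot\theta y^q)$ solves it with the additional force $\ddot\theta y^q+2\dot\theta y^p+\gamma\dot\theta y^q$. In both cases $\widehat X_0=x+y_0$ and $\widehat X_\tau=X_\tau$.

We modify $\widehat X$ by switching the force off at the first time $t\ge\tau/2$ such that $\|y_t\|\ge1$. The force then has norm at most $C/\tau$. By Girsanov's theorem and Pinsker's inequality, the law of the modified path given $x$ is within $C\sqrt{\beta/\tau}=o(1)$ of $\P_{x+y_0}$ in total variation. It remains to bound the probability that the force is switched off or that $\widehat X\notin\mathcal G_a$. We may work on the event $\mathcal E$.

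The matrix in~\eqref{eq:y} has finite range and bounded entries. Gronwall's lemma with the weight $e^{|\ell|}$ gives $\|e^{|\ell|}y_t\|\le Ce^{Ct+2\beta}$. Since $\tau\le\beta^2$,
\begin{equation}\label{eq:speed}
\|y_t1_{|\ell|\ge\beta^3/2}\|\le e^{-\beta}\qquad\text{for }t\le\tau .
\end{equation}
Thus $y_t$ only sees the region where $\mathcal E$ controls the strain.

\medskip
\noindent{\em Step 3: Stability near the minimum.} Let $M=\nabla^2V(a_L)$, let $M_t$ be the averaged Hessian in~\eqref{eq:y}, and write $y^q=y$ in the case of~\eqref{eq:od}. By~\eqref{eq:speed},
$$\|(M_t-M)y^q\|\le C(\beta^{-1/3}+\|y\|)\|Dy^q\|+Ce^{-\beta}.$$
As long as $\|y\|$ is small, Lemma~\ref{lem:crit}(ii) gives $\langle M_ty^q,y^q\rangle\ge c\|Dy^q\|^2$. Then $\frac d{dt}\mathcal N(y_t)\le Ce^{-\beta}$ by~\eqref{eq:lyap}. Hence there is a constant $\delta_0>0$ with the following property: if $\|y_{t_1}\|\le\delta_0$, then $\|y_t\|<1$ and $\widehat X_t\in C_a$ for all $t\in[t_1,\tau]$. Taking $t_1=0$ settles case (i).

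\medskip
\noindent{\em Step 4: Descent from the saddle point.} In case (ii), write $y_t=y^0+u_t$ with $y^0=\psi\,(z_L-a_L)$. For $t\le\tau/2$ we have $\dot u=b(z_L+u)+r$, where
\begin{align*}
r={}&\big[b(X+y^0+u)-b(X+y^0)-b(z_L+u)+b(z_L)\big]\\
&+\big[b(X+y^0)-b(X)-b(a_L+y^0)+b(a_L)\big]+\big[b(a_L+y^0)-b(z_L)\big].
\end{align*}
By~\eqref{eq:cut} and~\eqref{eq:speed}, the first bracket has norm at most $C\beta^{-1/3}\|u\|+Ce^{-\beta}$, and the third at most $C/\beta$. The squared norm of the second is at most
$$C\sum_\ell\big(|Dy^0(\ell)|^2+1_{|\ell|\le r_0}\big)|D(X-a_L)(\ell)|^2 .$$
By Lemma~\ref{lem:stay}, we obtain $\|r_t\|\le C\beta^{-1/3}\|u_t\|+\varrho_t$, with $\E(\varrho_t1_{\mathcal E})\le C\beta^{-1/2}$.

Let $\epsilon_t=K\beta^{-1/2}e^{\kappa_Lt}$, and let $u_t^*=u_L^\pm(\kappa_L^{-1}\log\epsilon_t)$ follow the branch. Define $t_1$ by $\epsilon_{t_1}=A$. By Lemmas~\ref{lem:crit} and~\ref{lem:branch}, we can fix $A$, independent of $K$, such that $\|y^0+u_{t_1}^*\|\le\delta_0/2$ for $\beta$ and $L$ large. Note that $t_1\le C\log\beta$.

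Set $\Delta_t=\|u_t-u_t^*\|/\epsilon_t$. By~\eqref{eq:branch}, $\Delta_0\to0$ and $\|u_t^*\|\le C\epsilon_t$ on $[0,t_1]$. As long as $\Delta\le1$, Duhamel's formula and the bound $\|e^{t\nabla b(z_L)}\|\le Ce^{\kappa_Lt}$ give
$$\Delta_t\le C\Delta_0+C\int_0^t\big(\epsilon_{t'}\Delta_{t'}+\beta^{-1/3}+\varrho_{t'}/\epsilon_{t'}\big)dt' .$$
Here $\int_0^{t_1}\epsilon_t\,dt\le C$, $\beta^{-1/3}t_1\to0$, and $\E\big(1_{\mathcal E}\int_0^{t_1}\varrho_t/\epsilon_t\,dt\big)\le C/K$. By Gronwall's lemma and Markov's inequality, $\sup_{t\le t_1}\|u_t-u_t^*\|$ is smaller than any prescribed constant, with probability at least $1-C/K-o(1)$. In that case $\|y_{t_1}\|\le\delta_0$. Moreover, up to time $t_1$, $D\widehat X$ follows the branch on $|\ell|\le1/\delta$ closely enough to avoid the other cores. Step~3 concludes the proof.
\end{proof}

\subsection{Relaxation from a gate}

Fix a smooth function $\varphi\ge0$, supported in $[-1,1]$ and with integral one. For a gate $z$ of $a$, define the probability measures
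$$\sigma_z^\pm\propto1_{C_z}\,e^{-s^2/2}\varphi(s\mp K)\,\mu .$$
They describe the crystal at equilibrium, with the defect held slightly to one side of the saddle point.

\begin{proposition}\label{prop:relax}
For fixed $K$,
\begin{equation}\label{eq:mass}
\int_{C_z}e^{-s^2/2}\varphi(s\mp K)\,d\mu=(1+o(1))\,\frac{\sqrt{2\pi}}{\kappa_L}\,k_{a,z}\,\mu(C_a).
\end{equation}
Moreover,
\begin{equation}\label{eq:relax}
\lim_{K\to\infty}\ \limsup_{\min(\beta,L)\to\infty}\Big(\|\sigma_z^\pm P_\tau-\mu_{a_z^\pm}\|_{\TV}+\P_{\sigma_z^\pm}\big(\mathcal G_{a_z^\pm}^c\big)\Big)=0 .
\end{equation}
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:laplace} to $H$ at $a$, and to $H+\alpha^2$ at $z$. Under $\bar m_z$, the variable $s$ is standard normal and independent of $\zeta-se$, because this is true for the approximating Gaussian measures. The bounded function $e^{s^2/2}\varphi(s\mp K)$ thus has mean $(2\pi)^{-1/2}$, and~\eqref{eq:mass} follows from~\eqref{eq:laplace}.

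For functions $|f|\le1$, let $\bar f_w$ denote a weak limit of $f(w_L+\zeta/\sqrt\beta)$ along a subsequence. The measure $e^{s^2/2}\bar m_z$ is invariant under translation along $e$. Hence~\eqref{eq:pair} gives
\begin{equation}\label{eq:sigma}
\sigma_z^\pm(f)\to\bar\sigma\big(\bar f_z(\cdot\pm Ke)\big),\qquad\bar\sigma=\sqrt{2\pi}\,e^{s^2/2}\varphi(s)\,\bar m_z .
\end{equation}
The probability measure $\bar\sigma$ does not depend on $K$.

Write $a'=a_z^\pm$, and take $f=P_\tau f_0$ with arbitrary functions $|f_0|\le1$. By Lemmas~\ref{lem:coupling}(i) and~\ref{lem:shift}, and since $\bar m_{a'}$ is equivalent to $\bar m$, the function $\bar f_{a'}$ is invariant under finitely supported translations. It is therefore constant. By Lemma~\ref{lem:stay}, its value is $\lim\mu_{a'}(f)=\lim\mu_{a'}(f_0)$.

Now let $y_0$ be as in Lemma~\ref{lem:coupling}(ii), for the minimum $a'$. By~\eqref{eq:cut}, $\sqrt\beta(a_L'+y_0-z_L)\to\pm Ke$ in energy norm. By Lemma~\ref{lem:shift}, $f(a_L'+y_0+\zeta/\sqrt\beta)$ converges weakly to $\bar f_z(\cdot\pm Ke)$. Lemma~\ref{lem:coupling}(ii) and~\eqref{eq:pair} then give
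$$\bar m_{a'}\big(|\bar f_z(\cdot\pm Ke)-\bar f_{a'}|\big)\le C/K .$$
Since $\bar\sigma$ is absolutely continuous with respect to $\bar m_{a'}$, the same integral under $\bar\sigma$ is bounded by a quantity that depends only on $K$ and vanishes as $K\to\infty$. With~\eqref{eq:sigma}, this proves the first part of~\eqref{eq:relax}. For the second part take $f(x)=\P_x(\mathcal G_{a'}^c)$. Lemma~\ref{lem:coupling}(ii) gives $\bar m_{a'}(\bar f_z(\cdot\pm Ke))\le C/K$, and we conclude in the same way.
\end{proof}

\section{Analysis of the exit event}\label{sec:exit}

Fix a local minimum $a$ and write $k=k_a$. Let $P_t^W$ be the semigroup killed at the exit from $W=W_a$.

\subsection{An approximate quasi-stationary distribution}

Define $\chi$ by $\chi(-\infty)=1$, $\chi(+\infty)=0$ and
$$\chi'(s)=-c_K^{-1}e^{-s^2/2}\int_{s-K}^{s+K}\varphi .$$
Then $c_K\to\sqrt{2\pi}$ as $K\to\infty$, $\chi'$ vanishes for $|s|\ge K+1$, and
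\begin{equation}\label{eq:chi}
\chi''+s\chi'=c_K^{-1}e^{-s^2/2}\big(\varphi(s-K)-\varphi(s+K)\big).
\end{equation}
We choose smooth compactly supported functions $\vartheta_z$ and $\vartheta$ of $\xi$, with values in $[0,1]$, as follows. The $\vartheta_z$ have small disjoint supports, on which~\eqref{eq:sign} holds, and $\vartheta_z=1$ on an open neighborhood $O_z$ of $\xi(z)$. The function $\vartheta$ equals $1$ near $A_0\setminus\bigcup O_z$, and $0$ near $A_1\setminus\bigcup O_z$ and near the other local minima. With $s_z$ the variable $s$ attached to the gate $z$, we set
$$h=\Big(1-\sum_z\vartheta_z\Big)\vartheta+\sum_z\vartheta_z\,\chi(s_z),\qquad\tilde\mu=\frac{h\,\mu}{\mu(h)},\qquad J=\frac{(\mathcal L^*h)\,\mu}{\mu(h)} .$$
For $\delta$ small, $h=1$ on $C_a$, $h=\chi(s_z)$ on $C_z$, and $h=0$ near the other cores.

\begin{proposition}\label{prop:flux}
If $K$ tends to infinity slowly enough, then
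\begin{equation}\label{eq:flux}
\|\tilde\mu-\mu_a\|_{\TV}\to0,\qquad\Big\|J-\sum_zk_{a,z}(\sigma_z^+-\sigma_z^-)\Big\|_{\TV}=o(k),\qquad\tilde\mu(1-h^\dagger)\le k\tau,
\end{equation}
and the quantity in parentheses in~\eqref{eq:relax} tends to zero.
\end{proposition}
\begin{proof}
We first fix $K$. The functions $h$ and $h^\dagger$ only depend on the list $\eta$ made of the $DX(\ell)$ with $|\ell|\le1/\delta$, and of $\alpha$ and $\alpha^\dagger$ for each gate. The image under $\eta$ of $\mathcal A_i\setminus\bigcup_z{\rm int}\,C_z$ is compact. By~\eqref{eq:sign}, it has a fixed open neighborhood $\mathcal O_i$ on which $h=h^\dagger=1-i$ for $\beta$ large.

Let $\mathcal B$ be the complement of $\mathcal O_0\cup\mathcal O_1\cup\bigcup_z{\rm int}\,C_z$. On the infinite lattice, $H>E_a$ on $\{\eta\in\mathcal B\}$. Lemma~\ref{lem:LD} and~\eqref{eq:laplace} give
\begin{equation}\label{eq:B}
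\mu(\eta\in\mathcal B)\le e^{-c\beta}k\,\mu(C_a).
\end{equation}
Likewise $H>V(a)$ outside $\mathcal O_1\cup{\rm int}\,C_a$. Hence $\mu(h)=(1+o(1))\mu(C_a)$, which is the first claim.

For the second claim, note that $|\mathcal L^*h|\le C_K\sqrt\beta\,\big(1+\sum_\ell e^{-c|\ell|}|DX(\ell)|\big)$. All moments of the last factor are bounded in the perfect crystal, and $\Phi$ is bounded. By~\eqref{eq:B} and H\"older's inequality with an exponent close to one, the part of $J$ on $\{\eta\in\mathcal B\}$ is $o(k)$. The rest of $J$ is carried by the sets $C_z$. There, the remainder in~\eqref{eq:ansatz} contributes at most $C_K\beta^{-1/2}k_{a,z}$, by the $L^r$ bound of Proposition~\ref{prop:laplace} for $H+\alpha^2$. By~\eqref{eq:chi} and~\eqref{eq:mass}, the main term contributes $\sqrt{2\pi}\,c_K^{-1}k_{a,z}(\sigma_z^+-\sigma_z^-)+o(k)$.

For the third claim, by~\eqref{eq:B} it suffices to consider $C_z$. There, $h(1-h^\dagger)\neq0$ implies $s\le K+1$ and $s^\dagger\ge-K-1$, hence
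$$ss^\dagger\le(K+1)(|s|+|s^\dagger|).$$
Let $\widetilde H=H+\alpha\alpha^\dagger$ for~\eqref{eq:od}, and $\widetilde H=H+\frac\gamma{2\omega}\alpha\alpha^\dagger$ for~\eqref{eq:lang}. In the latter case, the limit of the added term is $\frac{\omega^3}{2\kappa}\langle v,q-z\rangle^2-\frac\kappa{2\omega}\langle v,p\rangle^2$, with $\kappa<\omega$. In both cases $z$ is therefore a non-degenerate local minimum of $\widetilde H$. On the set considered, $e^{-\beta H}\le e^{-\beta\widetilde H}e^{C_K(|s|+|s^\dagger|)}$. Proposition~\ref{prop:laplace} and the Gaussian tails of $s$ and $s^\dagger$ give $\tilde\mu(1-h^\dagger)\le C_Kk$.

A diagonal choice of $K\to\infty$, with $C_K\le\tau$, concludes the proof.
\end{proof}

We keep this choice of $K$. In particular $\|J\|_{\TV}\le3k$, where $\|\cdot\|_{\TV}$ is the total mass of the absolute value.

\subsection{The Eyring--Kramers law}

Time reversal of the stationary process gives $(f\mu)P_t^W=(P_t^Wf^\dagger)^\dagger\mu$. Since $h$ vanishes outside $W$, It\^o's formula applied to $h^\dagger$ yields
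\begin{equation}\label{eq:duhamel}
\tilde\mu P_t^W=\tilde\mu+\int_0^tJP_r^W\,dr .
\end{equation}
In the next statement, the error is proportional to the probability of an exit. This is what will allow a large number of replicas.

\begin{proposition}\label{prop:exit}
Let $G(t,\cdot)$ be a measurable functional of a path, with $|G|\le1$ and $G=0$ for $t>t^*$. Uniformly in $G$ and $t^*<\infty$,
$$\E_{\tilde\mu}\,G(T,X_{T+\cdot})=\sum_z\int_0^{t^*}k_{a,z}\,e^{-kt}\,\E_{\sigma_z^+}G(t+T,X_{T+\cdot})\,dt+o\big(1-e^{-kt^*}\big).$$
\end{proposition}
\begin{proof}
Since $J(1)=0$, \eqref{eq:duhamel} gives $\P_{\tilde\mu}(T\le t)=\int_0^t\P_J(T\le r)\,dr$. For fixed $\beta$ and $L$, this is $o(t)$ as $t\to0$, because $J$ is carried by the open set $W$. Now let $Y$ be a bounded function of $X_{T+\cdot}$, and $f(x)=\E_x(Y1_{T<\infty})$. Testing~\eqref{eq:duhamel} against $f$ gives
$$\E_{\tilde\mu}(Y1_{T\le t})=\int_0^t\E_J(Y1_{T\le r})\,dr-tJ(f).$$
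Letting $t\to0$ shows that $J(f)=0$. By a monotone class argument, the function $g(t)=\E_{\tilde\mu}G(t+T,X_{T+\cdot})$ satisfies the exact identity
$$g(t)=\int_t^\infty\E_JG(r+T,X_{T+\cdot})\,dr .$$
In particular $g$ is $3k$-Lipschitz and $g(t^*)=0$.

Started from $\sigma_z^-$, the process stays in $W$ up to time $\tau$ with probability $1-o(1)$, and its law at that time is $\tilde\mu+o(1)$. Since $k\tau\to0$,
$$\E_{\sigma_z^-}G(t+T,X_{T+\cdot})=g(t+\tau)+o(1)=g(t)+o(1).$$
With~\eqref{eq:flux}, we obtain, uniformly for almost every $t$,
$$-g'(t)=\sum_zk_{a,z}\,\E_{\sigma_z^+}G(t+T,X_{T+\cdot})-kg(t)+o(k).$$
It remains to multiply by $e^{-kt}$ and integrate over $[0,t^*]$.
\end{proof}

\begin{theorem}\label{th:exit}
Assume [H1]--[H3], and let $\delta$ be small enough. Let $X$ solve~\eqref{eq:od} or~\eqref{eq:lang}, with $X_0\sim\mu_a$. As $\min(\beta,L)\to\infty$,
$$\Big\|\,{\rm Law}(T,S_T)-\sum_zk_{a,z}\,e^{-k_at}\,dt\otimes\delta_{a_z^+}\Big\|_{\TV}\longrightarrow0,$$
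where $z$ runs over the gates of $a$ and the rates are given by~\eqref{eq:EK}.
\end{theorem}
\begin{proof}
By~\eqref{eq:flux} we may start from $\tilde\mu$. Under $\P_{\sigma_z^+}$, we have $T\le\log^2\beta$ and $S_T=a_z^+$ with probability $1-o(1)$. Shifting an exponential law of parameter $k$ by at most $\log^2\beta$ changes it by at most $2k\log^2\beta=o(1)$ in total variation. Apply Proposition~\ref{prop:exit} with $t^*=A/k$, and let $A\to\infty$.
\end{proof}

\section{Analysis of the dephasing and parallel steps}\label{sec:par}

All replicas start from the same configuration. For $L$ large they keep nearly the same long waves until the exit, so they are far from being independent samples of a local equilibrium. We show that their exit times behave as if they were. This gives our main result.

\begin{theorem}\label{th:main}
Assume [H1]--[H3], let $\delta$ be small enough, and consider~\eqref{eq:od} or~\eqref{eq:lang} started from a local equilibrium. Let $\min(\beta,L)\to\infty$, let $\tau$ satisfy~\eqref{eq:tau}, and let $N\ge1$ be such that $Nk_a\tau\to0$ for all local minima $a$. Fix an integer $n$.

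Both the true state-to-state dynamics $(S_t)$ and the output of the parallel replica dynamics can be coupled with the kinetic Monte Carlo process with rates~\eqref{eq:EK}, in such a way that:
\begin{itemize}
\item[(i)] the first $n$ transitions lead to the same states, with probability tending to one;
\item[(ii)] the ratios of the corresponding holding times tend to one in probability.
\end{itemize}
Over these transitions, the ratio of the time simulated by the algorithm to the time for which each processor integrates the dynamics is $N(1+o(1))$, in probability.
\end{theorem}
\begin{proof}
Fix $a$ and $A>0$, and let $t^*=A/(Nk)$. Note that $t^*/\tau\to\infty$.

\medskip
\noindent{\em Step 1: The exit time from a given configuration.} By Proposition~\ref{prop:flux}, $JP_\tau^W=-k\tilde\mu+o(k)$. Since $P_t^W$ contracts the total variation, \eqref{eq:duhamel} shows that $\|JP_t^W+k\tilde\mu P_t^W\|_{\TV}$ is $o(k)$ uniformly for $t\ge\tau$, and at most $4k$ for all $t$. By time reversal, $f_t=P_t^Wh^\dagger$ thus satisfies
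$$\partial_tf_t=-kf_t+r_t,\qquad\int_0^{t^*}\frac{\mu(|r_t|)}{\mu(h)}\,dt\le4k\tau+o(kt^*).$$
Set $\epsilon=1-h^\dagger+\int_0^{t^*}|r_t|\,dt$. Since $0\le h\le1$, the last bound in~\eqref{eq:flux} gives
\begin{equation}\label{eq:quenched}
\P_x(T>t)\ge f_t(x)\ge e^{-kt}-\epsilon(x)\quad\text{for }t\le t^*,\qquad N\tilde\mu(\epsilon)\to0 .
\end{equation}

\medskip
\noindent{\em Step 2: One cycle.} Start $N$ independent replicas from the same point $x\sim\tilde\mu$. By~\eqref{eq:quenched}, one of them exits before time $\tau$ with probability at most $Nk\tau+N\tilde\mu(\epsilon)=o(1)$. We may therefore ignore the restarts of the dephasing step.

Let $T^{\min}$ be the first exit time, and let $\varsigma(t)=\tau(\lceil t/\tau\rceil+1)$ be the end of the first whole block after time $t$. Let $X^{\rm new}$ be the position of the winning replica at time $\varsigma(T^{\min})$. If this replica has changed state twice by then, we set $X^{\rm new}$ to a cemetery point, where test functions vanish. Let $0\le f\le1$, and
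$$G=f\big(\varsigma(T),X_{\varsigma(T)}\big)\,e^{-(N-1)kT}\,1_{T\le t^*},$$
with the same convention. This is a function of $(T,X_{T+\cdot})$.

By~\eqref{eq:quenched}, for $t\le t^*$ we have $\P_x(T>t)^{N-1}\ge e^{-(N-1)kt}-\min(1,N\epsilon(x))$, and also $N\P_x(T\le t^*)\le A+N\epsilon(x)$. Summing over the index of the winner gives
$$\E f\big(\varsigma(T^{\min}),X^{\rm new}\big)\ge N\,\E_{\tilde\mu}G-(A+1)N\tilde\mu(\epsilon).$$
We evaluate $N\,\E_{\tilde\mu}G$ by Proposition~\ref{prop:exit}, whose error contributes $N\,o(kt^*)=o(1)$.

In the resulting integral, discard the times $t$ within $\log^2\beta$ of $t^*$ or of a multiple of $\tau$. They contribute $o(1)$, since $\tau\gg\log^2\beta$. For the other times, $\varsigma(t+T)=\varsigma(t)$ with $\P_{\sigma_z^+}$-probability $1-o(1)$. The position is then observed at the deterministic time $\varsigma(t)-t\in[\tau,2\tau)$. By Proposition~\ref{prop:flux} and Lemma~\ref{lem:stay}, its law is $\mu_{a_z^+}+o(1)$, and a second change of state has probability $o(1)$. Therefore, uniformly in $f$,
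$$\E f\big(\varsigma(T^{\min}),X^{\rm new}\big)\ge\sum_z\int_0^{t^*}Nk_{a,z}\,e^{-Nkt}\,\mu_{a_z^+}\big(f(\varsigma(t),\cdot)\big)\,dt-o(1).$$
The measure on the right has mass $1-e^{-A}$, and $A$ is arbitrary. Hence, if $\Theta$ is exponential with parameter $Nk$,
\begin{equation}\label{eq:cycle}
\Big\|\,{\rm Law}\big(\varsigma(T^{\min}),X^{\rm new}\big)-{\rm Law}(\varsigma(\Theta))\otimes\sum_z\frac{k_{a,z}}k\,\mu_{a_z^+}\Big\|_{\TV}\longrightarrow0 .
\end{equation}
All replicas start from the same point. Thus~\eqref{eq:cycle} remains true whenever the law of that point is $\mu_a+o(1)$ in total variation.

\medskip
\noindent{\em Step 3: Iteration.} By~\eqref{eq:cycle}, up to an error $o(1)$ in total variation, a cycle ends with the walker in the local equilibrium of the next state. That state has the kinetic Monte Carlo law, and both are independent of the duration of the cycle. By the strong Markov property, \eqref{eq:cycle} can be applied $n$ times in succession.

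The holding time in $a$ recorded by the algorithm is $N\varsigma(T^{\min})+O(N\tau)$. Under the coupling given by~\eqref{eq:cycle}, it equals $N\Theta+o(1/k)$, and $N\Theta$ is exponential with parameter $k$. This proves (i) and (ii) for the algorithm. During the cycle, each processor integrates for a time $\Theta+O(\tau)$, and $\Theta/\tau\to\infty$ in probability. This gives the speed-up. Finally, the claims on the true dynamics follow in the same way from~\eqref{eq:cycle} with $N=1$.
\end{proof}

The condition $Nk_a\tau\to0$ cannot be weakened if the speed-up is to be $N(1+o(1))$. It says precisely that the dephasing step, of length $\tau$, is short compared with the parallel step, of length $1/(Nk_a)$.

\begin{thebibliography}{99}

\bibitem{atw} M.~Arnaudon, A.~Thalmaier, and F.-Y. Wang. Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. {\em Bull. Sci. Math.}, 130, 2006.

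\bibitem{bgl} D.~Bakry, I.~Gentil, and M.~Ledoux. {\em Analysis and geometry of Markov diffusion operators}. Springer, 2014.

\bibitem{bbm} F.~Barret, A.~Bovier, and S.~M\'el\'eard. Uniform estimates for metastable transition times in a coupled bistable system. {\em Electron. J. Probab.}, 15, 2010.

\bibitem{bdw} N.~Berglund, G.~Di~Ges\`u, and H.~Weber. An Eyring--Kramers law for the stochastic Allen--Cahn equation in dimension two. {\em Electron. J. Probab.}, 22, 2017.

\bibitem{bg} N.~Berglund and B.~Gentz. Sharp estimates for metastable lifetimes in parabolic SPDEs: Kramers' law and beyond. {\em Electron. J. Probab.}, 18, 2013.

\bibitem{bls} N.~Blassel, T.~Leli\`evre, and G.~Stoltz. Shape optimization of metastable states. arXiv:2507.12575.

\bibitem{bl} S.G. Bobkov and M.~Ledoux. From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities. {\em Geom. Funct. Anal.}, 10, 2000.

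\bibitem{begk} A.~Bovier, M.~Eckhoff, V.~Gayrard, and M.~Klein. Metastability in reversible diffusion processes I: Sharp asymptotics for capacities and exit times. {\em J. Eur. Math. Soc.}, 6, 2004.

\bibitem{bdo} J.~Braun, M.H. Duong, and C.~Ortner. Thermodynamic limit of the transition rate of a crystalline defect. {\em Arch. Ration. Mech. Anal.}, 238, 2020.

\bibitem{chandler} D.~Chandler. Statistical mechanics of isomerization dynamics in liquids and the transition state approximation. {\em J. Chem. Phys.}, 68, 1978.

\bibitem{dz} A.~Dembo and O.~Zeitouni. {\em Large deviations techniques and applications}. Springer, second edition, 1998.

\bibitem{dlln} G.~Di~Ges\`u, T.~Leli\`evre, D.~Le~Peutrec, and B.~Nectoux. Sharp asymptotics of the first exit point density. arXiv:1706.08728.

\bibitem{eos} V.~Ehrlacher, C.~Ortner, and A.V. Shapeev. Analysis of boundary conditions for crystal defect atomistic simulations. {\em Arch. Ration. Mech. Anal.}, 222, 2016.

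\bibitem{fs} T.~Funaki and H.~Spohn. Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model. {\em Comm. Math. Phys.}, 185, 1997.

\bibitem{gw} A.~Guillin and F.-Y. Wang. Degenerate Fokker--Planck equations: Bismut formula, gradient estimate and Harnack inequality. {\em J. Differential Equations}, 253, 2012.

\bibitem{hhs} F.~H\'erau, M.~Hitrik, and J.~Sj\"ostrand. Tunnel effect and symmetries for Kramers--Fokker--Planck type operators. {\em J. Inst. Math. Jussieu}, 10, 2011.

\bibitem{kramers} H.A. Kramers. Brownian motion in a field of force and the diffusion model of chemical reactions. {\em Physica}, 7, 1940.

\bibitem{lms} C.~Landim, D.~Marcondes, and I.~Seo. A resolvent approach to metastability. {\em J. Eur. Math. Soc.}, 2025.

\bibitem{langer} J.S. Langer. Statistical theory of the decay of metastable states. {\em Ann. Physics}, 54, 1969.

\bibitem{llp} C.~Le~Bris, T.~Leli\`evre, M.~Luskin, and D.~Perez. A mathematical formalization of the parallel replica dynamics. arXiv:1105.4636.

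\bibitem{lrs} S.~Lee, M.~Ramil, and I.~Seo. Eyring--Kramers law for the underdamped Langevin process. Preprint, 2025.

\bibitem{lln} T.~Leli\`evre, D.~Le~Peutrec, and B.~Nectoux. Eyring--Kramers exit rates for the overdamped Langevin dynamics: the case with saddle points on the boundary. {\em J. \'Ec. polytech. Math.}, 12:881--982, 2025.

\bibitem{lrr} T.~Leli\`evre, M.~Ramil, and J.~Reygner. Quasi-stationary distribution for the Langevin process in cylindrical domains, part I. {\em Stochastic Process. Appl.}, 144:173--201, 2022.

\bibitem{ppw} L.E. Payne, G.~P\'olya, and H.F. Weinberger. On the ratio of consecutive eigenvalues. {\em J. Math. and Phys.}, 35, 1956.

\bibitem{sl} G.~Simpson and M.~Luskin. Numerical analysis of parallel replica dynamics. arXiv:1204.0819.

\bibitem{vineyard} G.H. Vineyard. Frequency factors and isotope effects in solid state rate processes. {\em J. Phys. Chem. Solids}, 3, 1957.

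\bibitem{voter} A.F. Voter. Parallel replica method for dynamics of infrequent events. {\em Phys. Rev. B}, 57:R13985, 1998.

\end{thebibliography}

\end{document}
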